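# Perturbation Theory around Symmetric Fermi Surfaces: Large Orders and the Cooper Renormalon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized zero-temperature expansion of a many-fermion system with a non-nested Fermi surface is known to be bounded by $\mathrm{const}^r\,r!$ in order $r$. We prove that the sum of all graphs of the four-point function attains this bound, in every dimension $d\ge2$, if the band structure is even and the interaction does not vanish in the Cooper channel. The expansion therefore diverges. Under a further non-nesting condition we determine the $\mathcal L^s$ norm of the $r$th coefficient, for large $s$, up to a factor independent of $r$, and obtain the exact Borel radius. An attractive pairing channel produces a Borel singularity on the positive axis. For generic interactions the self-energy also diverges factorially. The results on the four-point function cover the two-dimensional Hubbard model away from half filling.

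**Table of Contents**

1. Introduction and Overview
2. Skeleton Graphs and Factorial Bounds
3. The Cooper Channel
4. The Self-Energy

Appendix A: Volume Estimates

## 1. Introduction and Overview

### 1.1 The Problem

Consider weakly interacting electrons in a crystal of dimension $d\ge2$ at zero temperature. Feldman, Salmhofer and Trubowitz [FST1], extending [FT1], renormalized the expansion in the coupling $\lambda$ for non-nested Fermi surfaces. For the coefficients of the self-energy and of the four-point function, their main theorem gives

$$|\Sigma_r|_1\le \mathrm{const}^r\,r!,\qquad \|G_{4,r}\|_1\le \mathrm{const}^r\,r!\,.\tag{1.1}$$

The norms are defined below. They also showed that a single graph can be as large as $r!$ only if it contains a ladder.

These upper bounds leave open whether the series diverges, and at what rate. The ladder graphs by themselves do grow factorially [B, L]. However, the number of graphs is also factorial and their signs vary, so a subseries decides nothing. The expansion in fact converges for asymmetric Fermi curves in $d=2$ [FKT1]. For certain symmetric curves it converges at temperatures above $\exp(-\mathrm{const}/|\lambda|)$ [DR, BGM].

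For symmetric surfaces at zero temperature, divergence is expected [FST4]. Mariño and Reis [MR] conjectured that the ground state energy has a Borel singularity governed by the superconducting gap, with evidence mainly from $d=1$. The later perturbative work [FST2, FST3, FST4, FS] improves regularity and admits van Hove points, but it gives no lower bounds. We know of no published factorial lower bound for the complete coefficients in $d\ge2$.

We prove such a bound here, and identify the part of the expansion that produces it.

### 1.2 The Formal Perturbation Expansion

We use the model of [FST1]. The Brillouin zone $\mathcal B$ is a $d$-torus. Momenta $p=(p_0,\mathbf p)$ lie in $X=\mathbb R\times\mathcal B$, and $dp$ includes the factor $(2\pi)^{-d-1}$. The band structure is $e(\mathbf p)$ and the Fermi surface is $S=\{e=0\}$. With $D(p)=|ip_0-e(\mathbf p)|$, the propagator and its version with infrared cutoff $I<0$ are

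$$C(p)=\frac{1-a(D^2)}{ip_0-e(\mathbf p)},\qquad C^I=a(M^{-2I}D^2)\,C .$$

Here $M>4$ is large, and $a$ is smooth, zero on $[0,M^{-4}]$ and one on $[M^{-2},\infty)$.

Near $S$ there are $C^2$ coordinates $\rho=e(\mathbf p)$ and $\omega=\mathbf P\mathbf p\in S$, with $|\mathbf p-\omega|\le\mathrm{const}\,|\rho|$ [FST1, Lemma 2.1]. They cover the support of $C$. The localization operator is $\ell f(p)=\chi(\mathbf p)f(0,\mathbf P\mathbf p)$, where $\chi$ is a smooth cutoff equal to one on that support.

The interaction is $\lambda\mathcal V$, with

$$\mathcal V=\tfrac12\sum_{\sigma,\sigma'}\int v(k_1,k_2,k_3,k_4)\,\bar\psi_\sigma(k_1)\bar\psi_{\sigma'}(k_2)\psi_{\sigma'}(k_4)\psi_\sigma(k_3),$$

integrated over $k_1+k_2=k_3+k_4$. The pair potentials of [FST1] are the case $v=\hat v(k_1-k_3)$. The antisymmetrized vertex is

$$V=v(k_1,k_2,k_3,k_4)\,\delta_{\sigma_1\sigma_3}\delta_{\sigma_2\sigma_4}-v(k_1,k_2,k_4,k_3)\,\delta_{\sigma_1\sigma_4}\delta_{\sigma_2\sigma_3}.$$

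A counterterm $K(\mathbf p)=\sum_r\lambda^rK_r(\mathbf p)$ is added to the band structure. It is chosen so that the self-energy $\Sigma$ vanishes on $\{0\}\times S$.

Let $G_4=\sum_r\lambda^rG_{4,r}$ be the connected four-point function, amputated by free propagators, in the limit $I\to-\infty$. We normalize it so that $G_{4,1}=V$, and we take $\lambda v>0$ to be repulsive. These conventions do not affect the form of (1.1). We write

$$k_1=k,\quad k_2=q-k,\quad k_3=k',\quad k_4=q-k',$$

and suppress spin indices. Thus $q$ is the momentum in the Cooper channel. The two particle-hole channels carry the momenta $q_1=k-k'$ and $q_2=k+k'-q$.

We denote by $|f|_0$ the supremum norm, by $|f|_1$ the supremum plus the Lipschitz constant, and by $|f|_2$ the $C^2$ norm. The norm $\|\cdot\|_s$ is that of the Lebesgue space $\mathcal L^s$ in $(q,k,k')$, over the region $|q_0|,|k_0|,|k_0'|\le1$. For $s=1$ it is the norm $|\cdot|'$ of [FST1], restricted to bounded frequencies.

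### 1.3 Assumptions

**A1.** The interaction lies in the real Banach space $\mathfrak V$ of $C^2$ functions with $|v|_2<\infty$ and

$$v(k_1,k_2,k_3,k_4)=v(k_2,k_1,k_4,k_3)=\overline{v(\Theta k_3,\Theta k_4,\Theta k_1,\Theta k_2)},$$

where $\Theta k=(-k_0,\mathbf k)$.

**A2.** The band structure is $C^2$ and even, $S\neq\emptyset$, and $\nabla e\ne0$ on $S$.

**A3.** The surface satisfies the non-nesting assumption A3 of [FST1].

We use A3 only through Proposition 1.1 of [FST1]. It states that there is an $\epsilon>0$ such that, for all $\delta_i>0$, all $\mathbf Q$ and all signs,

$$\mathrm{vol}\{(\mathbf p_1,\mathbf p_2):|e(\mathbf p_1)|\le\delta_1,\ |e(\mathbf p_2)|\le\delta_2,\ |e(\pm\mathbf p_1\pm\mathbf p_2+\mathbf Q)|\le\delta_3\}\le\mathrm{const}\;\delta_1\delta_2\delta_3^{\epsilon}.\tag{1.2}$$

Assumptions A1–A3 hold throughout. The next one is made only where stated. Let $d\nu=(2\pi)^{-d}|\nabla e|^{-1}d\omega$ be the density of states on $S$, and let $|\mathbf q|$ be the distance from $\mathbf q$ to $0$ in $\mathcal B$.

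**A4.** There is a $\kappa>0$ such that $\nu\{\omega:|e(\omega+\mathbf q)|\le\delta\}\le\mathrm{const}\,(\delta/|\mathbf q|)^\kappa$ for all $\mathbf q\neq0$ and $\delta>0$.

By Appendix A, this holds if $e$ is analytic and no nonzero translation maps a component of $S$ into $S$.

Put $|q|=|q_0|+|\mathbf q|$. We set $\langle q\rangle=|q_0|$ and $\alpha=1$. When A4 is assumed, we set instead $\langle q\rangle=|q|$ and $\alpha=2/3$. In both cases

$$L(q)=1+\log^+\frac1{\langle q\rangle},\qquad L=L(q),\quad L_1=L(q_1),\quad L_2=L(q_2).$$

### 1.4 Factorials and the Ladder Approximation

Identify $\omega\in S$ with $(0,\omega)\in X$. Let $\mathcal H$ be the space of square integrable functions of $\omega$ and a pair of spins, with measure $\frac12\nu$. The *Cooper operator* $\mathcal T$ on $\mathcal H$ has the kernel $V(0;\omega,\omega')$, where the first argument is $q=0$. It is compact, and by A1 it is self-adjoint. We put

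$$b=\|\mathcal T\|.$$

For a pair potential, $b$ is the norm of the kernel $\hat v(0,\omega-\omega')$ on $\mathcal L^2(S,\nu)$. In particular $b>0$ if $\hat v(0)\ne0$. For the Hubbard interaction of strength $U$, $b=|U|\,\nu(S)$.

Let $(\cdot,\cdot)$ be the bilinear pairing of $\mathcal H$. Define $V^{(1)}(k,k')=V(0;k,k')$ and

$$V^{(r)}(k,k')=\big(V(0;k,\cdot),\ \mathcal T^{r-2}\,V(0;\cdot,k')\big),\qquad r\ge2.$$

The Cooper ladder of order $r$ behaves as $(-L)^{r-1}V^{(r)}$ for small $q$. The region where $L\approx Ar$ has volume of order $\mathrm e^{-(d+1)Ar}$, which is only exponentially small in $r$. There the ladder has size $(bAr)^{r-1}$.

Suppose that everything outside the Cooper channel is bounded by $(\mathrm{const}\;r)^r$ in this region, with a constant independent of $A$. For large $A$ it then cannot cancel the ladder. The remaining task is to show that the corrections inside the Cooper channel have relative size $r/L$.

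### 1.5 Results

From now on $c\geq1$ denotes a large constant and $\tau$ a small one. Both may change from line to line. They do not depend on $r$, $s$, $I$ or the momenta. Except in Theorem 1.3, they depend on $v$ only through an upper bound for $|v|_2$ and a lower bound for $b$.

**Theorem 1.1.** *Let $b>0$.*

*(i) For every $1\le s<\infty$, the coefficient $G^I_{4,r}$ converges to $G_{4,r}$ in $\|\cdot\|_s$. For all $r\ge2$,*

$$c^{-r}\,r!\ \le\ \|G_{4,r}\|_s\ \le\ (cs)^r\,r!\,.$$

*(ii) Assume A4. There is an $s_0$ such that, for each $s\ge s_0$,*

$$\|G_{4,r}\|_s\ \asymp\ (r-1)!\ r^{-\frac{s-1}{2s}}\Big(\frac{sb}{d+1}\Big)^r .$$

*Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $r\geq2$. In particular, the Borel transform*

$$\hat G_4(\zeta)=\sum_rG_{4,r}\frac{\zeta^r}{r!}$$

*has radius of convergence exactly $(d+1)/(sb)$ in $\mathcal L^s$.*

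Thus the second bound in (1.1) is optimal, and the expansion diverges in $\mathcal L^1$ for every $\lambda\neq0$. Theorem 1.1 follows from a pointwise comparison of the sum of all graphs with the Cooper ladder, which is uniform in the order.

**Theorem 1.2.** *Let $b>0$.*

*(i) Wherever $L,L_1,L_2$ are finite,*

$$|G_{4,r}|\le c^r\,(r+L+L_1^\alpha+L_2^\alpha)^r .$$

*(ii) There is a constant $A$ such that, if $|q|\le2\langle q\rangle$ and $L\ge Ar$, then*

$$\big|G_{4,r}-(-L)^{r-1}V^{(r)}\big|\le c\,\frac rL\,(bL)^{r-1}+c^r\,(r+L_1^\alpha+L_2^\alpha)^r .$$

An attractive channel makes the Borel transform singular on the positive axis, even when a repulsive channel is stronger.

**Theorem 1.3.** *Suppose that the lowest eigenvalue $-b_-$ of $\mathcal T$ is negative. Let $P$ be its spectral projection, and put*

$$\Psi(k,k')=b_-^{-2}\big(V(0;k,\cdot),\,PV(0;\cdot,k')\big).$$

*There is a $\zeta_0>0$ with the following properties. For $|\zeta|\le\zeta_0$, the series $\hat G_4(\zeta)$ converges in $\mathcal L^1$ and almost everywhere. If $0<\zeta\le\zeta_0$, $|q|\le2\langle q\rangle$, and $L$ is large depending on $\zeta$, then*

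$$\Big|\hat G_4(\zeta)+\frac{\mathrm e^{\zeta b_-L}}{L}\,\Psi\Big|\le c\,\zeta\,\frac{\mathrm e^{\zeta b_-L}}{L}+c\,\mathrm e^{c\zeta(L_1+L_2)} .\tag{1.3}$$

*For all large $s$, the $\mathcal L^s$-valued function $\hat G_4$ has a singularity in the interval $\big(0,(d+1)/(sb_-)\big]$. The expansion is therefore not Borel summable in $\mathcal L^s$ for $\lambda>0$.*

If A4 holds and $b_-=b$, as in the attractive two-dimensional Hubbard model, this singularity lies exactly at $(d+1)/(sb)$. The first bound in (1.1) is optimal as well.

**Theorem 1.4.** *For all $v$ in a dense $G_\delta$ subset of $\mathfrak V$,*

$$0<\limsup_{r\to\infty}\big(|\Sigma_r|_1/r!\big)^{1/r}<\infty .$$

### 1.6 Discussion

The singularity in Theorem 1.3 is an infrared renormalon. The Borel transform behaves as $|q|^{-\zeta b_-}$, up to a logarithm, and leaves $\mathcal L^s$ when this power stops being integrable. In terms of the pairing scale $\Delta=\mathrm e^{-1/(b_-\lambda)}$, the associated exponential is $\Delta^{(d+1)/s}$. This is the $\mathcal L^s$ size of the region $|q|<\Delta$.

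We do not determine the growth constant for $s<s_0$. We do not prove divergence at a fixed external momentum, or for the self-energy of a prescribed interaction. The conjecture of [MR] on the energy is not decided here.

Several ingredients come from earlier work.

- The gain from overlapping loops is due to [FST1].
- The role of the Cooper ladders was analyzed in [FT2], and that of the particle-hole ladders in [FKT2].
- The operator $\mathcal T$ is familiar from BCS theory [FHNS].
- The skeleton and parquet decompositions are classical [AGD, DM].
- Factorial bounds on sums of graphs go back to [CR]. Our Lemma 2.1 follows the flow equation method of [Ke, Ko].
- The use of a polynomial inequality to obtain generic divergence is in the spirit of [PM].

Chapter 2 bounds the irreducible parts of the expansion, and reproves (1.1) for $\Sigma$ in our larger class of interactions. Chapter 3 proves Theorems 1.1–1.3. Chapter 4 proves Theorem 1.4.

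## 2. Skeleton Graphs and Factorial Bounds

In this chapter we show that the irreducible kernels grow at most as $c^rr!$, with $c$ independent of the channel momentum. All bounds are uniform in the infrared cutoff, which we omit from the notation.

### 2.1 Skeleton Graphs

A graph has $n$ labelled vertices. Each vertex has two labelled ingoing and two labelled outgoing legs, and a line joins an outgoing leg to an ingoing one. For a set $Y$ of vertices, let $E(Y)$ be the number of legs at $Y$ that do not belong to a line with both ends in $Y$.

A connected graph with two or four external legs is a *skeleton* if $E(Y)\ge4$ for every nonempty proper subset $Y$. The lines between such a $Y$ and its complement form a *cut*.

The usual resummation of two-legged insertions gives the following identities of formal power series:

$$g=\frac{C}{1-\Sigma C},\qquad \Sigma=\Sigma_{\rm sk}+K,\qquad K=-\ell\,\Sigma_{\rm sk},$$

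$$G_4=Z\,\Gamma,\qquad Z=\prod_{i=1}^4\big(1-\Sigma(k_i)C(k_i)\big)^{-1}.\tag{2.1}$$

Here $\Sigma_{\rm sk}$ and $\Gamma$ are the sums over two-legged and four-legged skeletons, with $g$ on every line. A graph with $n$ vertices carries the factor $\lambda^n/n!$. Its remaining numerical factors and spin sums are bounded by $c^n$.

Add the inequalities $E\geq4$ for $Y$ and for its complement. This shows that every cut of a two-legged skeleton has at least three lines. It also shows that every cut of a four-legged skeleton has at least two. A cut with exactly two lines leaves two external legs on each side, so it belongs to one of the three channels.

Two such cuts cannot divide the vertices into four nonempty parts, since the sum of $E$ over the parts would be at most $4+2\cdot4<16$. Hence all two-line cuts of a graph belong to the same channel, and they are nested. This gives the parquet decomposition

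$$\Gamma=\lambda V+\Gamma^{\rm irr}+\Phi^{(0)}+\Phi^{(1)}+\Phi^{(2)}.\tag{2.2}$$

The term $\Gamma^{\rm irr}$ contains the skeletons with $n\ge2$ and no two-line cut. The term $\Phi^{(0)}$ contains those with a two-line cut in the Cooper channel. The terms $\Phi^{(1)},\Phi^{(2)}$ belong to the particle-hole channels.

When a single channel is discussed, we call its momentum $q$ and write $L=L(q)$. Its two lines carry the momenta $p$ and $\bar p$, where $\bar p=q-p$ in the Cooper channel and $\bar p=p+q$ otherwise. Its two pairs of external legs carry $(k,\bar k)$ and $(k',\bar k')$.

Let $U=\lambda V+\sum_{r\ge2}\lambda^rU_r$ be the sum of the skeletons with no two-line cut in this channel. Then $\Phi$ is the sum of all chains of at least two kernels $U$, joined by

$$\varsigma\int dp\ g(p)\,g(\bar p)\tag{2.3}$$

and a sum over spins. Here $\varsigma=-\frac12$ in the Cooper channel and $|\varsigma|\le1$ in the others.

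### 2.2 Scale Decomposition and Power Counting

For a function $f$ that vanishes where $D>1/M$ and is locally Lipschitz where $D\neq0$, set

$$\|f\|_*=\sup D|f|+\sup D^2|\nabla f| .$$

Then $\|C^I\|_*\le c$. Choose a smooth $\varphi\ge0$, supported in $[\frac12,1]$, with $\int\varphi(x)\,dx/x=1$. Then

$$f=\int_0^\infty f_t\,dt,\qquad f_t=\varphi(\mathrm e^tD)\,f.$$

Let $1_t$ be the indicator function of $\{D\le\min(\mathrm e^{-t},1/M)\}$. We have

$$|f_t|\le c\|f\|_*\,\mathrm e^{t}\,1_t,\qquad|\nabla f_t|\le c\|f\|_*\,\mathrm e^{2t}\,1_t,\qquad\int1_t\,dp\le c\,\mathrm e^{-2t}.\tag{2.4}$$

Decompose every line $l$ of a connected graph $G$ in this way. For almost every $t=(t_l)$ the scales are distinct. Go through the lines in order of increasing $t_l$, and keep a line if it closes no loop with those already kept. The result is a spanning tree $T$. Let $l_*$ be the last line kept, and let $t_*$ be its scale.

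Use the lines outside $T$ as loop momenta. Bound the tree lines by their suprema and integrate the other lines. By (2.4), the labelled graph with line functions $f_l$ is bounded by $c^n\,w(G,t)\prod_l\|f_l\|_*$, where

$$w(G,t)=\prod_{l\in T}\mathrm e^{t_l}\prod_{l\notin T}\mathrm e^{-t_l}.$$

### 2.3 The Sum over Graphs

**Lemma 2.1.** *For every $\eta>0$ there is a $c_\eta$ such that, for all $n\ge2$,*

$$\frac1{n!}\sum_G\int w(G,t)\,\mathrm e^{-\eta t_*}\,dt\le c_\eta^n\,n!\,.$$

*The sum runs over the four-legged skeletons with $n$ vertices.*

*Proof:* Call $(G,t)$ admissible if, for every $h$, each component of the subgraph formed by all vertices and the lines with $t_l\le h$ has at least four unpaired legs. Skeletons with four legs are admissible for every $t$.

For $m\ge2$, let $F_{n,m}(h)$ be $1/n!$ times the total weight $w$ of the admissible connected graphs with $n$ vertices, $2m$ external legs and all $t_l\le h$. Then $F_{1,2}=1$, and $F_{n,m}=0$ for $m>n+1$. Also $F_{n,m}(0)=0$ for $n\ge2$.

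The line with the largest scale either closes a loop or joins two components. Therefore

$$F_{n,m}'=\mathrm e^{-h}(m+1)^2F_{n,m+1}+\mathrm e^{h}\sum m_1m_2\,F_{n_1,m_1}F_{n_2,m_2},$$

where the sum is over $n_1+n_2=n$ and $m_1+m_2=m+1$, with $m_i\ge2$. For $u_{n,m}=\mathrm e^{-(m-2)h}F_{n,m}$ this reads

$$u_{n,m}'+(m-2)\,u_{n,m}=(m+1)^2u_{n,m+1}+\sum m_1m_2\,u_{n_1,m_1}u_{n_2,m_2}.\tag{2.5}$$

We claim that, for $2\le m\le n+1$,

$$u_{n,m}(h)\le\beta_{n,m}(h):=\frac{8\cdot2400^{\,n-1}}{n^2m^3}\,\big(6(n+h)\big)^{n+1-m}.$$

This holds for $n=1$. We proceed by induction, upwards in $n$ and downwards in $m$. Note that $\beta_{n,m}$ is nondecreasing in $h$.

Let $m\ge3$. The linear term on the right of (2.5) occurs only if $m\le n$, so it is at most $m\beta_{n,m}/6$. Since $\sum_{i+j=N}(ij)^{-2}\le7N^{-2}$, the quadratic term is at most $392\,m\beta_{n,m}/2400$. Solving (2.5) multiplies these bounds by at most $1/(m-2)\le3/m$. The claim follows.

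For $m=2$ there is no quadratic term, and $u_{n,2}(h)\le9h\,\beta_{n,3}(h)\le\beta_{n,2}(h)$. This completes the induction, and gives $F_{n,2}(h)\le c^n(n+h)^{n-1}$.

Now let $N_n(h)$ be $1/n!$ times the weight of the skeletons with $t_*\le h$. Fix the tree and its scales. Each remaining line then has its scale in an interval $(t',\infty)$, where $t'\le h$ is the largest scale on the tree path between its ends. Restricting this scale to $(t',h+1)$ retains at least half of $\int\mathrm e^{-t_l}dt_l$. Hence $N_n(h)\le2^nF_{n,2}(h+1)$.

The sum in the lemma equals $\eta\int_0^\infty\mathrm e^{-\eta h}N_n(h)\,dh$, which is at most $c_\eta^nn!$. ∎

### 2.4 Improved Power Counting

For a given channel, define

$$m_q(p)=\frac{1_0(p)\,1_0(\bar p)}{D(p)D(\bar p)},\qquad H_q=\mathcal L^2(X,\,m_q\,dp),$$

with a pair of spin indices understood. For $\delta,\delta'\le1/M$, put

$$J(\mathbf Q)=\delta^{-1}\,\mathrm{vol}\{\mathbf p:\ |e(\mathbf p)|\le\delta,\ |e(\mathbf p+\mathbf Q)|\le\delta'\}.$$

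This function is even and bounded by $c$.

**Lemma 2.2.** *Uniformly in $\delta$ and $\mathbf Q$,*

$$\int m_q\,dp\le cL,\qquad\int m_q(p)\,J(\mathbf Q\pm\mathbf p)^2\,dp\le cL\,\delta'^{\,\epsilon/2}.$$

*Proof:* We have $m_q(p)\le c\iint\mathrm e^{t+t'}1_t(p)1_{t'}(\bar p)\,dt\,dt'$. By the symmetry between $p$ and $\bar p$, it suffices to treat $t\ge t'$. In that range

$$\int1_t(p)\,1_{t'}(\bar p)\,dp\le c\,\mathrm e^{-2t}\min\Big\{1,\frac{\mathrm e^{-t'}}{\langle q\rangle}\Big\}^{\kappa},\tag{2.6}$$

where we take $\kappa=1$ if A4 is not assumed.

To see this, note that the integrand vanishes unless $|q_0|\le2\mathrm e^{-t'}$. That proves (2.6) whenever $\langle q\rangle\le2|q_0|$. In the remaining case A4 is assumed and $|\mathbf q|\ge\langle q\rangle/2$. On the support of the integrand, $\omega=\mathbf P\mathbf p$ satisfies $|e(\omega\pm\mathbf q)|\le c\,\mathrm e^{-t'}$, so A4 gives (2.6).

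Integrating (2.6) over $t\geq t'$ proves the first bound. For the second, (1.2) implies

$$\int1_t(p)\,J(\mathbf Q\pm\mathbf p)\,dp\le c\,\mathrm e^{-2t}\delta'^{\,\epsilon}.$$

Use $J\le c$, take the geometric mean of this bound and (2.6), and integrate over the scales as before. ∎

For a kernel $Y(k,k')$, we write

$$\|Y\|_q=\sup_k\|Y(k,\cdot)\|_{H_q}+\sup_{k'}\|Y(\cdot,k')\|_{H_q}.$$

**Lemma 2.3.** *There are numbers $B(G)$, with $\frac1{n!}\sum_GB(G)\le c^nn!$ for the skeletons with $n$ vertices, such that the following holds. Put arbitrary functions $f_l$ with $\|f_l\|_*\le1$ on the lines of a skeleton $G$.*

*(i) If $G$ has two legs, then $|\mathrm{Val}\,G|_1\le B(G)$.*

*(ii) If $G$ has four legs and no two-line cut, then $|\mathrm{Val}\,G|_0\le B(G)$.*

*(iii) If $G$ has four legs and no two-line cut in the given channel, then $\|\mathrm{Val}\,G\|_q\le B(G)\sqrt L$.*

*Proof:* The graphs with one vertex are bounded directly, using A1, the integrability of $1_0/D$ and Lemma 2.2. Let $n\ge2$.

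Removing $l_*$ from $T$ defines a cut. The momentum of $l_*$ is a signed sum of the loop momenta of the other lines in this cut, plus external momenta. In the bound of Section 2.2 we now retain the indicator function $1_{t_*}$ on $l_*$.

If the cut has at least three lines, we integrate two of its loop momenta first. By (1.2), the bound improves by a factor $c\,\mathrm e^{-\epsilon t_*}$. Together with Lemma 2.1, this proves (ii).

In (iii), the cut may also consist of two lines in another channel. The momentum of that channel has the form $\pm k\pm k'+Q$, where $Q$ depends only on $q$. Integrating the single loop momentum of the cut improves the bound by a factor $cJ(\pm\mathbf k\pm\mathbf k'+\mathbf Q)$, with $\delta'\le\mathrm e^{-t_*}$.

By Lemma 2.2, either improvement factor has $H_q$ norm at most $c\sqrt L\,\mathrm e^{-\epsilon t_*/4}$, as a function of $k$ or of $k'$. Minkowski's inequality and Lemma 2.1 give (iii).

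For (i), route the external momentum through $T$. A derivative then acts on a vertex or on a tree line, and costs at most $cn\,\mathrm e^{t_*}$. Every cut has at least three lines. So the labelled graph has $|\cdot|_1$ norm at most $c^nw(G,t)\,\mathrm e^{(1-\epsilon)t_*}$.

The line with the largest scale is not in $T$, since it is not a cut by itself. The integral over its scale is at most $\mathrm e^{-t_*}$. Deleting this line leaves a four-legged skeleton with the same tree, and each such skeleton arises in at most four ways. Lemma 2.1 now applies with $\eta=\epsilon$. ∎

### 2.5 Bounds for the Renormalized Kernels

**Proposition 2.4.** *For $r\ge1$, and in each channel,*

$$|\Sigma_r|_1+|K_r|_1+\|g_r\|_*+|Z_r|_0+|\Gamma^{\rm irr}_r|_0\le c^rr!,\qquad\|U_r\|_q\le c^rr!\,\sqrt L .$$

*As $I\to-\infty$, the functions $\Sigma_r$ and $K_r$ converge pointwise, and $g_r$ converges wherever $D\ne0$. The coefficient $G_{4,r}$ converges wherever $L,L_1,L_2$ are finite.*

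*Proof:* Since $\Sigma_r$ vanishes on $\{0\}\times S$, we have $|\Sigma_r|\le c|\Sigma_r|_1D$ on the support of $C$. Hence multiplication by $\Sigma_rC$ has norm at most $c|\Sigma_r|_1$ with respect to $\|\cdot\|_*$. Also $|\ell f|_1\le c|f|_1$.

Put $\sigma(x)=\sum_r|\Sigma_r|_1x^r$ and $\gamma(x)=\sum_r\|g_r\|_*x^r$. By (2.1) and Lemma 2.3 (i), there is a constant $c_1$ such that, coefficient by coefficient,

$$\gamma\le\frac{c_1}{1-c_1\sigma},\qquad\sigma\le\sum_{n\ge1}c_1^n\,n!\,x^n\gamma^{2n-1}.$$

Fix $r$ and set $x=\tau/r$. Let $\sigma^{(j)}$ and $\gamma^{(j)}$ be the partial sums up to order $j\le r$. If $\sigma^{(j-1)}\le1/(2c_1)$, then $\gamma^{(j-1)}\le2c_1$. Using $n!\le r^n$ for $n\le r$, we get

$$\sigma^{(j)}\le\sum_{n\ge1}(4c_1^3\tau)^n\le\frac1{2c_1}$$

for small $\tau$. By induction, $\sigma^{(r)}\le1/(2c_1)$ and $\gamma^{(r)}\le2c_1$. The coefficients of order $r$ are therefore at most $c(r/\tau)^r\le c^rr!$.

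By Lemma 2.3, the series for $K$, $\Gamma^{\rm irr}$ and $U/\sqrt L$ have majorants of the same form as $\sigma$. The series for $Z$ is majorized by $(1-c\sigma)^{-4}$. Evaluating the truncated majorants at $x=\tau/r$ gives the remaining bounds.

The estimates for the values of graphs used only $|f_l|\le c\,1_0/D$ and absolute values of the integrands. A chain of irreducible kernels converges absolutely by Lemma 2.3 (iii) and the Cauchy–Schwarz inequality. Convergence as $I\to-\infty$ thus follows by induction on $r$ and dominated convergence. ∎

## 3. The Cooper Channel

We now sum the chains in each channel. The idea is to truncate the irreducible kernels at a finite order $R$. They are then small on a disc of radius $\tau/R$ in the $\lambda$ plane. If $L$ is much larger than $R$, the leading Cooper poles lie inside this disc, and Cauchy's formula extracts their contribution.

### 3.1 The Bubbles

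**Lemma 3.1.** *Let $0<|q|\le2\langle q\rangle$. Then*

$$\Big|\int f(p)\,C(p)C(q-p)\,dp-L\int_Sf\,d\nu\Big|\le c|f|_1,\qquad\Big|\int f(p)\,C(p)C(p+q)\,dp\Big|\le c|f|_1 .$$

*Proof:* If $|q|$ is bounded below, this follows from Lemma 2.2. So let $|q|$ be small, and let $c_1$ be the Lipschitz constant of $D$.

On the set $D(p)\le2c_1|q|$, both $D(p)$ and $D(\bar p)$ are at most $3c_1|q|$. Only scales with $\mathrm e^{-t},\mathrm e^{-t'}\le c|q|$ are needed there. By (2.6), this set contributes at most $c|f|_0$.

On the complement we replace $q$ by $0$ in the second propagator. The error is at most

$$c|f|_0\,|q|\int_{D\ge2c_1|q|}1_0\,D^{-3}\,dp\le c|f|_0.$$

Next we pass to the coordinates $(p_0,\rho,\omega)$, and replace $f$ times the Jacobian by its value at $p_0=\rho=0$. This costs at most $c|f|_1\int1_0D^{-1}dp\le c|f|_1$.

What remains is $\int_Sf\,d\nu$ times

$$\frac1{2\pi}\int_{D\ge2c_1|q|}(1-a(D^2))^2\,\frac{dp_0\,d\rho}{p_0^2+\rho^2}\qquad\text{or}\qquad\frac1{2\pi}\int_{D\ge2c_1|q|}(1-a(D^2))^2\,\frac{dp_0\,d\rho}{(ip_0-\rho)^2}.$$

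In polar coordinates, the first integral equals $L+O(1)$ and the second vanishes. ∎

Let $\mathsf B_q$ be the operator that adds one bare rung:

$$\mathsf B_qf(k)=\varsigma\int V(q;k,p)\,C(p)C(\bar p)\,f(p)\,dp .$$

We let it act on functions with $|f|_1<\infty$. Since $V$ is $C^2$, Lemma 3.1 applies to the integrand and to its $k$-derivatives. Moreover $|V(q;\cdot,k')-V(0;\cdot,k')|_1\le c/L$ when $|q|\le2\langle q\rangle$. For such $q$ we obtain

$$\|\mathsf B_q\|\le c\quad\text{(particle-hole)},\qquad\|\mathsf B_q+L\,\mathsf E\mathsf R\|\le c\quad\text{(Cooper)}.\tag{3.1}$$

Here $\mathsf R$ is restriction to $\{0\}\times S$, with values in $\mathcal H$, and $\mathsf Ef(k)=(V(0;k,\cdot),f)$. Both maps are bounded, and $\mathsf R\mathsf E=\mathcal T$.

### 3.2 The Bethe–Salpeter Equation

Fix a channel. Put $\theta=\varsigma\,g(p)g(\bar p)/m_q(p)$ on the support of $m_q$, and let $\theta_0$ be its term of order zero. Regard kernels as operators on $H_q$. By (2.3),

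$$\Phi=U\theta\,(1-U\theta)^{-1}U .$$

Truncate $U$, $\theta$ and $Z$ at order $R$, and denote the resulting function of $\lambda$ by $\Phi^R$. Up to order $R$ it has the same Taylor coefficients as $\Phi$. By Proposition 2.4, for $|\lambda|\le\tau/R$ the truncated series satisfy

$$|\theta-\theta_0|_0+|Z-1|_0\le c|\lambda|,\qquad\|U-\lambda V\|_q\le c|\lambda|^2\sqrt L .\tag{3.2}$$

We compare $\Phi^R$ with the bare ladder $\Lambda$, which solves $\Lambda=\lambda V+\lambda V\theta_0\Lambda$.

**Lemma 3.2.** *Let $|\lambda|\le\tau/R$. Suppose that a bounded solution $\Lambda$ exists, and let $N\ge1+L|\Lambda|_0$. If $NL|\lambda|^2$ is sufficiently small, then $\Phi^R$ is analytic at $\lambda$, and*

$$|\Phi^R|_0\le cNL|\lambda|^2,\qquad|\lambda V+\Phi^R-\Lambda|_0\le c\big(NL|\lambda|^3+N^2L^2|\lambda|^4\big).$$

*Proof:* By Lemma 2.2, a kernel $Y$ has Hilbert–Schmidt norm at most $c\sqrt L\,\|Y\|_q$, and $\|Y\|_q\le c\sqrt L\,|Y|_0$.

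The operator $\mathcal Q_0=1+\Lambda\theta_0$ is a right inverse of $1-\lambda V\theta_0$. It is the inverse because $\lambda V\theta_0$ is compact, and $\|\mathcal Q_0\|\le cN$.

By (3.2), $\|U\theta-\lambda V\theta_0\|\le cL|\lambda|^2$. A Neumann series shows that $\mathcal Q=(1-U\theta)^{-1}$ exists, with

$$\|\mathcal Q\|\le cN,\qquad\|\mathcal Q-\mathcal Q_0\|\le cN^2L|\lambda|^2 .$$

Now $\Phi^R(k,k')$ is the pairing of $U(k,\cdot)$ with $\theta\mathcal Q\,U(\cdot,k')$ in $H_q$. The kernel $\Lambda-\lambda V$ is given by the same expression, with $\lambda V,\theta_0,\mathcal Q_0$ in place of $U,\theta,\mathcal Q$. Both bounds follow from $\|U\|_q\le c|\lambda|\sqrt L$, (3.2) and the Cauchy–Schwarz inequality. ∎

**Corollary 3.3.** *In every channel, $|\Phi_r|_0\le c^r(r+L)^r$, uniformly in $I$. In the particle-hole channels, at $I=-\infty$, we have $|\Phi_r|_0\le c^r(r+L^\alpha)^r$.*

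*Proof:* Take $R=r$. For $|\lambda|\le\tau/(r+L)$, a Neumann series gives $|\Lambda|_0\le c|\lambda|$. Lemma 3.2 applies with $N\le c$ and yields $|\Phi^R|_0\le c$. Cauchy's estimate gives the first bound.

In a particle-hole channel under A4, (3.1) gives $|\Lambda|_0\le c|\lambda|$ for all $|\lambda|\le\tau$. We may take $N=1+cL|\lambda|$. Then $NL|\lambda|^2$ is small on the disc $|\lambda|\le\tau/(r+L^{2/3})$, and we conclude in the same way. ∎

For the Cooper channel, put $F=Z(\lambda V+\Phi^{(0)})$, and define $F^R$ from the truncated series. Introduce

$$z=\frac1{\lambda L},\qquad\varrho(z)=\mathrm{dist}(-z,\ \mathrm{spec}\,\mathcal T).$$

The leading-logarithm ladder is

$$\Lambda_\infty=\sum_{r\ge1}\lambda^r(-L)^{r-1}V^{(r)}=\lambda V^{(1)}-\frac1{Lz}\big(V(0;k,\cdot),\,(z+\mathcal T)^{-1}V(0;\cdot,k')\big).\tag{3.3}$$

The last expression continues it to all $z$ with $\varrho(z)>0$.

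**Lemma 3.4.** *For each $z_0>0$ there are constants $A_1$ and $c$ with the following property. Let $|q|\le2\langle q\rangle$, $L\ge A_1$ and $R\le\tau z_0L$. Then $F^R$ is analytic wherever $|z|\ge z_0$ and $\varrho(z)\ge A_1/L$, and there*

$$|F^R-\Lambda_\infty|_0\le cL^{-2}\big(1+\varrho(z)^{-2}\big).$$

*Proof:* We have $|\lambda|\le1/(z_0L)\le\tau/R$. Put $N_0=1+1/\varrho(z)$. Since $\mathcal T$ is self-adjoint, the operator

$$(1+\lambda L\,\mathsf E\mathsf R)^{-1}=1-\mathsf E\,(z+\mathcal T)^{-1}\mathsf R$$

has norm at most $cN_0$.

The quantity $N_0/L$ is small if $A_1$ is large. By (3.1), the inverse $(1-\lambda\mathsf B_q)^{-1}$ then exists and differs from the operator above by at most $cN_0^2/L$.

Apply the two inverses to $\lambda V(q;\cdot,k')$ and $\lambda V(0;\cdot,k')$, respectively. This gives

$$|\Lambda|_0\le cN_0/L,\qquad|\Lambda-\Lambda_\infty|_0\le cN_0^2/L^2 .$$

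Lemma 3.2 now applies with $N=cN_0$, and its error term is at most $cN_0^2/L^2$. By (3.2), multiplication by $Z$ changes the result by at most $cN_0/L^2$. ∎

### 3.3 Large Orders

*Proof of Theorem 1.2:* By (2.1) and (2.2), $G_4-F=Z(\Gamma^{\rm irr}+\Phi^{(1)}+\Phi^{(2)})$. Proposition 2.4 and Corollary 3.3 give

$$|F_r|\le c^r(r+L)^r,\qquad|G_{4,r}-F_r|\le c^r(r+L_1^\alpha+L_2^\alpha)^r .\tag{3.4}$$

This proves (i).

For (ii), apply Lemma 3.4 with $z_0=b$ and $R=r$. If $L\ge Ar$ with $A$ large, it covers the whole region $|z|\ge b(1+1/r)$, which is a disc in the $\lambda$ plane.

The spectrum of $\mathcal T$ lies in $[-b,b]$. On the boundary circle $z=b(1+1/r)\mathrm e^{i\phi}$ we therefore have $\varrho(z)\ge b\max\{1/r,|\sin\phi|\}$. Hence $\int(1+\varrho^{-2})\,d\phi\le cr$, and Cauchy's formula yields

$$\big|F_r-(-L)^{r-1}V^{(r)}\big|\le\big(bL(1+1/r)\big)^r\,\frac{cr}{L^2}\le c\,\frac rL\,(bL)^{r-1}.$$

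Together with (3.4), this is (ii). ∎

We next find a set on which the ladder dominates. Let $\mathcal C$ be the cone $|\mathbf q|\le|q_0|$. Every $q\in\mathcal C$ satisfies $|q|\le2\langle q\rangle$.

**Lemma 3.5.** *There are constants $A$ and $\delta>0$ such that, for every $r\ge2$, the following holds. There are a spin component, a number $\vartheta$ of modulus one, and a product $\mathcal D_r$ of two balls of radius $\delta/4$, such that*

$$\mathrm{Re}\,(\vartheta\,G_{4,r})\ge c^{-1}(bL)^{r-1}\qquad\text{for }q\in\mathcal C,\ \ L\ge Ar,\ \ (k,k')\in\mathcal D_r.$$

*On this set, the frequencies of $k_1,\dots,k_4,q_1,q_2$ are at least $\delta/4$ in modulus, and $D(k_i)\le M^{-2}$.*

*Proof:* On $S\times S$, the function $V^{(r)}$ is the kernel of $\mathcal T^r$, which has norm $b^r$. Hence some spin component has modulus at least $b^r/c$ at some point $(\omega,\omega')$. On the other hand, $|V^{(r)}|_1\le cb^r$ as a function of $(k,k')$.

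Centre the two balls at $(\delta,\omega)$ and $(2\delta,\omega')$. Choose $\delta$ small, independently of $r$. For a suitable $\vartheta$, the real part of $\vartheta(-1)^{r-1}V^{(r)}$ is then at least $b^r/c$ on $\mathcal D_r$. For large $A$, the statements about the frequencies and about $D(k_i)$ hold, so that $L_1,L_2\le c$.

Relative to $(bL)^{r-1}$, the error in Theorem 1.2 (ii) is at most

$$\frac cA+c\,r\Big(\frac{c}{bA}\Big)^{r-1}.$$

This tends to zero as $A\to\infty$, uniformly in $r\ge2$. ∎

*Proof of Theorem 1.1:* The functions $L^r$, $L_1^r$ and $L_2^r$ have $\mathcal L^s$ norm at most $(csr)^r$. The upper bound in (i) thus follows from Theorem 1.2 (i). With $\alpha=1$, that pointwise bound is uniform in $I$. Convergence in $\mathcal L^s$ follows from Proposition 2.4 and dominated convergence.

For large $L$, the volume element in $q$ is a constant times $\mathrm e^{-(d+1)L}dL$, both on $\mathcal C$ and, under A4, on all of $X$. Lemma 3.5 gives

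$$\|G_{4,r}\|_s\ge c^{-1}b^{r-1}\Big(\int_{Ar}^\infty L^{s(r-1)}\,\mathrm e^{-(d+1)L}\,dL\Big)^{1/s}.\tag{3.5}$$

The interval $Ar\le L\le Ar+1$ alone yields the lower bound $c^{-r}r!$. This proves (i).

For (ii), let $Y_r$ be the right side of (3.5), without the factor $c^{-1}$ and with the integral extended to $(0,\infty)$. By Stirling's formula,

$$Y_r\asymp(r-1)!\ r^{-\frac{s-1}{2s}}\Big(\frac{sb}{d+1}\Big)^r.$$

The normalized integrand is a Gamma distribution with mean $(s(r-1)+1)/(d+1)$. For large $s$ this mean exceeds $2Ar$. By Chebyshev's inequality, at least half of the mass then lies in $L\ge Ar$. So (3.5) gives $\|G_{4,r}\|_s\ge Y_r/c$.

For the upper bound, use Theorem 1.2 (ii) where $L\ge Ar$, and Theorem 1.2 (i) elsewhere. Under A4 they give

$$|G_{4,r}|\le c\,(bL)^{r-1}+(cr)^r+c^rL_1^{2r/3}+c^rL_2^{2r/3}.$$

The first term has norm at most $cY_r+c^r$. The last two have norm at most $c^r(sr)^{2r/3}$. Once $s$ is large, both this quantity and $(cr)^r$ are $o(Y_r)$ as $r\to\infty$. ∎

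### 3.4 The Borel Singularity

*Proof of Theorem 1.3:* Convergence for small $|\zeta|$ follows from Theorems 1.1 (i) and 1.2 (i). By (3.4), the Borel transform of $G_4-F$ is bounded by $c\,\mathrm e^{c\zeta(L_1+L_2)}$. It remains to treat $F$.

The eigenvalue $-b_-$ is isolated. Choose $z_0\in(0,b_-)$ so that $-\mathcal T$ has no spectrum in $[z_0,b_-)$. Put $z_1=(z_0+b_-)/2$ and $R=\lfloor\tau z_0L\rfloor$.

The coefficients of $F$ and $F^R$ agree up to order $R$. For $r>R$, both are bounded by $c^r(r+L)^r\le(cr)^r$; for $F^R$ this follows as in Corollary 3.3. For small $\zeta$, their Borel transforms therefore differ by at most a constant. The Borel transform of $F^R$ is

$$\frac1{2\pi i}\oint F^R\,\mathrm e^{\zeta Lz}\,\frac{dz}z ,$$

taken over a large circle.

We deform this circle into two curves. One is the circle $\gamma_1$ of radius $1/(\zeta L)$ around $b_-$. The other is the boundary $\gamma_2$ of the rectangle $-2b\le\mathrm{Re}\,z\le z_1$, $|\mathrm{Im}\,z|\le2b$. Lemma 3.4 permits this if $\zeta\le1/A_1$ and $L$ is large.

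The curve $\gamma_2$ contributes at most $cL^{-1}\mathrm e^{\zeta z_1L}$. For large $L$, this is at most $\zeta L^{-1}\mathrm e^{\zeta b_-L}$.

On $\gamma_1$, Lemma 3.4 gives $|F^R-\Lambda_\infty|\le c\zeta^2$. Replacing $F^R$ by $\Lambda_\infty$ thus costs at most $c\zeta L^{-1}\mathrm e^{\zeta b_-L}$. By (3.3), $\Lambda_\infty$ has a simple pole at $z=b_-$ with residue $-b_-\Psi/L$. The residue theorem gives (1.3).

The function $\Psi$ is continuous. On $S\times S$ it is the kernel of $P$, so it is not identically zero. Choose a product of two balls, as in Lemma 3.5, on which $|\Psi|\ge1/c$ and $L_1,L_2\le c$. After decreasing $\zeta_0$, we have there

$$|\hat G_4(\zeta)|\ge c^{-1}L^{-1}\mathrm e^{\zeta b_-L}$$

for all sufficiently small $q\in\mathcal C$. Hence $\hat G_4(\zeta)\notin\mathcal L^s$ whenever $(d+1)/(sb_-)<\zeta\le\zeta_0$.

Let $s>(d+1)/(\zeta_0b_-)$. Suppose that $\hat G_4$ had an analytic continuation in $\mathcal L^s$ along the closed interval $[0,(d+1)/(sb_-)]$. The continuation would extend slightly beyond the endpoint. By the identity theorem in $\mathcal L^1$, it would equal $\hat G_4(\zeta)$ there. This is a contradiction. ∎

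## 4. The Self-Energy

In this chapter we transfer the lower bound to $\Sigma$. The self-energy determines the vacuum energy, and the derivative of the vacuum energy with respect to the interaction determines the four-point function. Since every coefficient is a polynomial in $v$, this derivative costs only a power of $r$.

### 4.1 Varying the Interaction

For $w\in\mathfrak V$, let $\mathcal W$ be the corresponding quartic monomial. Let $\langle\mathcal W\rangle_r$ be the coefficient of $\lambda^r$ in its expectation per unit volume, in the model with interaction $\lambda v$.

**Lemma 4.1.** *Let $b>0$. For every $r\ge2$ there is a $w\in\mathfrak V$, compactly supported away from the zeros of $D(k_1),\dots,D(k_4)$, with $|w|_2\le1$ and $|\langle\mathcal W\rangle_r|\ge c^{-r}r!$.*

*Proof:* The expectation consists of two Hartree–Fock terms and the pairing of the vertex with $G_4\prod_iC(k_i)$. The Hartree–Fock terms involve the vertex only at $q_1=0$ or $q_2=0$.

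Choose a smooth bump function $\xi\geq0$ supported in the set of Lemma 3.5, with $Ar\le L\le Ar+1$. We can arrange that $|\xi|_2\le c^r$ and $\int\xi\ge c^{-r}$. Take the vertex whose pairing with $G_4\prod_iC(k_i)$ is the integral of $\vartheta\xi$ times the chosen spin component of $G_4$. Since $1/C(k_i)=ik_{i,0}-e(\mathbf k_i)$ on the support, this vertex has $C^2$ norm at most $c^r$. Its Hartree–Fock terms vanish, and by Lemma 3.5 its pairing in order $r$ is at least $c^{-r}r!$ in modulus.

Antisymmetrize the vertex and average it over spin rotations. This leaves the pairing unchanged, because $G_4$ has both symmetries. The result comes from a function $w_1+iw_2$ with $w_1,w_2\in\mathfrak V$. One of these two functions, after normalization, has the required properties. ∎

Now consider the interaction $\lambda(v+yw)$, with $y$ real. Let $\Omega=\sum_r\lambda^r\Omega_r$ be the vacuum energy density, that is, the sum of the connected vacuum graphs including counterterms. The derivative of $\Omega$ with respect to a parameter is the expectation of the derivative of the interaction. The Schwinger–Dyson equation says that the expectation of the quartic part is $\int\Sigma_{\rm sk}\,g\,dp$. Hence

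$$\lambda\partial_\lambda\Omega=\int(\Sigma-K)\,g\,dp+2\int(\lambda\partial_\lambda K)\,g\,dp,\tag{4.1}$$

$$\partial_y\Omega=\lambda\langle\mathcal W\rangle+2\int(\partial_yK)\,g\,dp .\tag{4.2}$$

These identities hold graph by graph at finite $I$. The coefficients $\Omega_r$ and $K_r$ are polynomials of degree at most $r$ in $y$, so their convergence implies that of their derivatives. By Proposition 2.4 and Theorem 1.1 (i), both identities pass to the limit $I\to-\infty$, for $w$ as in Lemma 4.1.

The counterterm can be recovered from $\Sigma$. In a two-legged skeleton with $n\ge2$, each external leg meets three lines, and each line has frequency at most $1/M$ in modulus. Such a graph vanishes at $k_0=1$. Therefore

$$K(\mathbf k)=\Sigma(1,\mathbf k)-\Sigma_{\rm HF}(1,\mathbf k),\tag{4.3}$$

where $\Sigma_{\rm HF}$ is the one-vertex skeleton. It is bounded by $c|\lambda|\int|g|\,dp$.

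### 4.2 Generic Divergence

*Proof of Theorem 1.4:* The upper bound is part of Proposition 2.4.

The sets $\mathcal O_j=\{v:|v|_2<j,\ b>1/j\}$ are open, and their union is dense in $\mathfrak V$. The constant in Lemma 4.1 is uniform on each of them. Fix $j$. For $\eta>0$ and $N\in\mathbb N$, put

$$\mathcal F_N=\{v\in\mathcal O_j:\ |\Sigma_r|_1\le N\eta^rr!\ \text{ for all }r\}.$$

This set is closed in $\mathcal O_j$, because $\Sigma_r(k)$ is a continuous polynomial in $v$. By Baire's theorem, it suffices to find an $\eta$, depending only on $j$, for which every $\mathcal F_N$ has empty interior.

Suppose that $\mathcal F_N$ contains a closed ball with centre $v$ and radius $y_0$. Let $r$ be large, and truncate $\Sigma$ at order $r$. For $|\lambda|\le1/(2\eta r)$ and every interaction in the ball, the truncated self-energy has $|\cdot|_1$ norm at most

$$N\sum_{n=1}^rn!\,(2r)^{-n}\le\frac Nr .$$

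For large $r$, the functions $Dg$ and $K$, computed from it by (2.1) and (4.3), are analytic and bounded by $c$ on this disc. Cauchy's estimate gives

$$|\Sigma_n|_0+|K_n|_0+|Dg_n|_0\le c\,(2\eta r)^n,\qquad n\le r.$$

By (4.1), $|\Omega_r|\le cr\,(2\eta r)^r$ throughout the ball.

Markov's inequality bounds the derivative of a polynomial of degree at most $r$ on $[-y_0,y_0]$ by $r^2/y_0$ times its supremum. Apply it to $\Omega_r$ and to the $K_n$ along the segment $v+yw$, where $w$ is given by Lemma 4.1 for the order $r-1$. Then (4.2) yields

$$c^{-r}(r-1)!\le|\langle\mathcal W\rangle_{r-1}|\le c\,r^3y_0^{-1}(2\eta r)^r .$$

The constant on the left depends only on $j$. If $\eta$ is small in terms of $j$, this inequality fails for large $r$. ∎

## Appendix A: Volume Estimates

Here we verify A4 for analytic band structures.

**Proposition A.1.** *Let $e$ be real analytic on $\mathcal B$ and satisfy A2. Suppose that no translation by $\mathbf q\ne0$ maps a connected component of $S$ into $S$. Then A4 holds.*

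*Proof:* Consider the following functions on $S$:

$$\frac{e(\omega+\mathbf q)}{|\mathbf q|}\quad(\mathbf q\ne0),\qquad\qquad\mathbf n\cdot\nabla e(\omega)\quad(|\mathbf n|=1).$$

Since $e$ vanishes on $S$, they form a compact subset $\mathcal K$ of $C^\infty(S)$.

None of them vanishes identically on a component of $S$. For the first kind this is the hypothesis. If $\mathbf n\cdot\nabla e$ vanished on a component, that component would be invariant under translations along $\mathbf n$, which is also excluded.

By analyticity, each $f\in\mathcal K$ has, at each point, a nonzero directional derivative of some order. By compactness, $\mathcal K\times S$ is covered by finitely many product neighbourhoods on which one such derivative, of a fixed order $N$, is bounded away from zero.

If $N=0$, the set $\{|f|\le\delta\}$ misses the neighbourhood for small $\delta$. If $N\ge1$, we use the sublevel estimate [CCW]: a function with $|f^{(N)}|\ge1$ on an interval satisfies $|\{|f|\le\delta\}|\le c_N\delta^{1/N}$. Fubini's theorem now gives $\nu\{|f|\le\delta\}\le c\,\delta^\kappa$ for some $\kappa>0$, uniformly on $\mathcal K$. This is A4. ∎

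The hypothesis holds whenever $S$ is connected and lifts to a compact hypersurface in $\mathbb R^d$, because no nonzero translation preserves a compact set. This includes the two-dimensional Hubbard band

$$e(\mathbf p)=-2(\cos p_1+\cos p_2)-\mu,\qquad0<|\mu|<4 .$$

For this band, A3 is Example 2 in Section 1.3 of [FST1].
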